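\documentclass[leqno,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\ecl}[1]{\|#1\|}
\newcommand{\Sb}[1]{S^b_{\prec #1}}
\newcommand{\Tr}{T_L^{\mathrm{r}}}

\title[Constructive Completeness of Synthesised Tableau Calculi]
{A Short Proof of Constructive Completeness for Synthesised Tableau Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Schmidt and Tishkovsky
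that the tableau calculus synthesised from a well-defined semantic
specification is sound and constructively complete. We build a structure
that obeys the definitions of the connectives, overwrite it with the
literals of an open branch, and show that nothing has changed. The
synthesis method allows theory rules to be instantiated either with all
expressions or only with those on the branch. For the first option we
prove the theorem for every well-defined specification. For the second we
show that it is false in general. The same proof then gives an exact
criterion for a branch to have a model, which we verify for a description
logic with transitive roles and for intuitionistic logic.
\end{abstract}

\maketitle

\section{Introduction}

Tableau calculi for modal, description and other non-classical logics are
usually obtained by reading truth conditions as inference rules.
Completeness is then proved by extracting a model from an open branch, in
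the manner of Hintikka and Smullyan~\cite{Hintikka,Smullyan}. It is
natural to want this done once for a whole class of logics. For
finite-valued logics, for example, see~\cite{CMV}.

For logics with a first-order semantics it was done by Schmidt and
Tishkovsky~\cite{ST09,ST11}. They generate rules from a specification,
which consists of sentences about the connectives and a background theory.
Their main result~\cite[Theorems~5.1 and~5.6]{ST11} is that, for a
well-defined specification, the calculus is sound and \emph{constructively
complete}: the terms of each finished open branch, taken modulo the derived
equations, form the domain of a model of that branch. Their subsequent
papers~\cite{TS13,TS17} are concerned with refining the generated rules.
We know of no other proof of the result at this level of generality.

The proof in~\cite{ST11} verifies the branch and the background theory
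together. A literal is shown to be true by unfolding the rules applied to
it. This needs the background theory for smaller expressions, which in turn
needs the literals about those expressions. The proof therefore runs an
induction through the Skolemised rules and calls a relativised lemma on the
theory rules at each step.

In this paper we remove this interdependence. Let $\I$ be the structure
that takes its primitive facts from the branch and evaluates compound
expressions by their definitions. Let $\J$ be $\I$ overwritten with the
literals of the branch. Then $\J$ satisfies the branch by construction, so
everything the rules were meant to enforce holds in $\J$, without any
induction. It remains to see that $\I=\J$, and well-definedness says
precisely that there is no minimal expression at which they differ. When
the rules come directly from the definitions of the connectives, even this
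last step can be dropped.

The structure $\I$ and the use of well-definedness to recover a literal from
smaller expressions are taken from~\cite{ST11}. The term structure for
equality is standard~\cite{Fitting}. The view of a branch as a partial
valuation goes back to Hintikka~\cite{Hintikka} and
Sch\"utte~\cite{Schuette}, and refuting a minimal counterexample to a
candidate model is familiar from resolution~\cite{BG}. What we add to the
argument is the comparison with $\J$. No result of these works is assumed
in our proofs.

The statement of the theorem needs one correction. The theory rules
displayed in~\cite{ST11} have premises $p\approx p$, which confine an
expression variable $p$ to expressions on the branch. These premises are
declared optional there, and they are absent from the rules displayed
in~\cite{TS13}. The choice turns out to matter. Without them the theorem
holds in full, and this is what we prove. With them it fails for some
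well-defined specifications, and we determine what remains true.

The paper is organised as follows. Sections~\ref{sec:spec}
and~\ref{sec:rules} recall specifications and the generated rules, with
the description logic $\SO$ as an example. Section~\ref{sec:main} contains
the proof. Section~\ref{sec:restricted} treats the premises $p\approx p$,
and Section~\ref{sec:discussion} concludes.

\section{Specifying a Logic and its Semantics}\label{sec:spec}

The definitions in this section and the next follow~\cite{ST11}.

The \emph{object language} $\Lang$ is a countable propositional language
with sorts $0,\ldots,N$. Its variables and constants are the \emph{atomic}
expressions. An expression $\sigma(E_1,\ldots,E_m)$, where $\sigma$ is a
connective and $m\geq0$, is \emph{compound}. Expressions of sort~$1$ are
\emph{concepts}.

The \emph{meta-language} is a countable first-order language with an
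additional \emph{domain sort}. It has predicate symbols $P$ and an equality
$\approx$ on that sort. Its function symbols take expressions and domain
terms as arguments and have values in the domain. They include the domain
constants and a symbol $\nu_0$ for interpreting expressions of sort~$0$.
For $1\leq n\leq N$ there is a predicate $\nu_n(E,x_1,\ldots,x_n)$, where
$E$ has sort $n$. We call $E$ the \emph{head} of this atom and of its
negation. Other literals have no head. A literal is \emph{primitive} unless
it has a compound head.

Quantifiers bind domain variables only, and a \emph{sentence} is a formula
without free domain variables. An \emph{instance} of a sentence results from
substituting expressions for its expression variables. We write $\forall S$
for the set of all instances of sentences in $S$.

In a \emph{structure} every expression denotes itself and $\approx$ is the
identity on a non-empty domain. The equality axioms are thus always true,
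and we leave them out of specifications. Equations between expressions are
used only for bookkeeping in tableaux, in the trivially true form
$E\approx E$. The symbol $\models$ refers to these structures.

A \emph{normalised specification} is a set $S=S^+\cup S^-\cup S^b$ of
sentences. The members of $S^+$ and $S^-$ have, respectively, the forms
\[
 \forall\seq x\,\bigl(\nu_n(F(\seq p),\seq x)\to\phi(\seq p,\seq x)\bigr)
 \qquad\text{and}\qquad
 \forall\seq x\,\bigl(\phi(\seq p,\seq x)\to\nu_n(F(\seq p),\seq x)\bigr),
\]
where $F$ is any expression and $\seq p$ lists its variables. The
\emph{background theory} $S^b$ mentions only atomic expressions, although
its instances may mention any. The specification comes with a set $S^0$
such that $\forall S\models\forall S^0$. For each connective $\sigma$ with
values of sort $n\geq1$, this set contains one \emph{definition}
\[
 \forall\seq x\,\bigl(\nu_n(\sigma(\seq p),\seq x)\equiv
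 \phi^\sigma(\seq p,\seq x)\bigr).
\]
An \emph{$L$-model}, for the logic $L$ specified by $S$, is a structure
satisfying $\forall S$. A set of concepts is \emph{satisfiable} if all its
members hold at one element of some $L$-model.

For an expression $E$, let $\Phi^E_+$ consist of the formulae $\phi(\seq x)$
for which $\forall\seq x\,(\nu_n(E,\seq x)\to\phi(\seq x))$ lies in
$\forall S^+$. Let $\Phi^E_-$ consist of those for which
$\forall\seq x\,(\phi(\seq x)\to\nu_n(E,\seq x))$ lies in $\forall S^-$.
Let $\prec$ be the least transitive relation with $E'\prec E$ whenever $E'$
occurs in a member of $\Phi^E_+\cup\Phi^E_-$. Likewise, let $\prec_0$ be the
least transitive relation with $E'\prec_0\sigma(\seq E)$ whenever $E'$
occurs in $\phi^\sigma(\seq E,\seq x)$. Finally, let $\Sb{E}$ consist of the
members of $\forall S^b$ in which all expressions are $\prec E$.

The specification is \emph{well-defined} if the following conditions hold.
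The first is a standing assumption in~\cite{ST11}, and the others are
numbered as there.
\begin{enumerate}[({wd}1)]
\setcounter{enumi}{-1}
\item The relation $\prec_0$ is well-founded.
\item $\forall S^0\cup\forall S^b\models\forall S$.
\item The relation $\prec$ is well-founded.
\item For each compound $E=\sigma(\seq E)$ of sort $n\geq1$,
\[
 \forall S^0\cup\Sb{E}\models\forall\seq x\,
 \Bigl(\bigl(\textstyle\bigwedge\Phi^E_+\to\phi^\sigma(\seq E,\seq x)\bigr)
 \wedge\bigl(\phi^\sigma(\seq E,\seq x)\to\bigvee\Phi^E_-\bigr)\Bigr).
\]
\end{enumerate}

We define the \emph{components} of a literal with a head by
\[
 \Gamma(\nu_n(E,\seq t))=\{\phi(\seq t)\mid\phi\in\Phi^E_+\},\qquad
 \Gamma(\neg\nu_n(E,\seq t))=\{\neg\phi(\seq t)\mid\phi\in\Phi^E_-\}.
\]
Since $\forall S^0$ makes $\phi^\sigma(\seq E,\seq t)$ equivalent to
$\nu_n(E,\seq t)$, condition (wd3) says that every literal $\lambda$ with a
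compound head $E$ satisfies
\begin{equation}\label{eq:wd3}
 \forall S^0\cup\Sb{E}\cup\Gamma(\lambda)\models\lambda.
\end{equation}
By definition, every head occurring in $\Sb{E}\cup\Gamma(\lambda)$ is
$\prec E$.

We call $S$ \emph{direct} if $S^+$ and $S^-$ consist of the two halves of
the definitions in $S^0$. In that case $\prec$ equals $\prec_0$ and (wd1)
and (wd3) are trivial, so (wd0) suffices for well-definedness.

For example, $\SO$ has a direct specification. Its roles, the expressions
of sort~$2$, are all atomic. Its connectives are singleton, negation,
disjunction and existential restriction, the last being defined by
\[
 \forall x\,\bigl(\nu_1(\exists r.p,x)\equiv
 \exists y\,(\nu_2(r,x,y)\wedge\nu_1(p,y))\bigr).
\]
Its background theory says that $\nu_2(r,\cdot,\cdot)$ is transitive.

\section{Generating the Tableau Rules}\label{sec:rules}

After contraposing the members of $S^-$, we can write each sentence of $S$
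as $\forall\seq x\,(\alpha\to\theta)$. Here $\alpha$ is
$\nu_n(F,\seq x)$ or its negation. For a sentence of $S^b$, both $\seq x$
and $\alpha$ are absent. Bring $\theta$ into a Skolem form
\[
 \forall y_1\cdots\forall y_s\,
 \bigl(\textstyle\bigwedge X_1\vee\cdots\vee\bigwedge X_k\bigr),
\]
where the $X_j$ are finite sets of literals. The Skolem functions are new
and have $\seq x$ and the expression variables of the sentence among their
arguments. The Skolem form implies $\theta$. Conversely, in any structure
the Skolem functions can be chosen so that it holds whenever $\theta$ does.
The sentence generates the rule
\begin{equation}\label{eq:rule}
 \frac{\alpha,\quad y_1\approx y_1,\ \ldots,\ y_s\approx y_s}
      {X_1\mid\cdots\mid X_k}.
\end{equation}
This is a \emph{theory rule} if the sentence is in $S^b$, and a
\emph{decomposition rule} otherwise. For instance, the definition of
$\exists r.p$ generates
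\[
 \frac{\nu_1(\exists r.p,x)}{\nu_2(r,x,f(r,p,x)),\ \ \nu_1(p,f(r,p,x))}
 \qquad\text{and}\qquad
 \frac{\neg\nu_1(\exists r.p,x),\quad y\approx y}
      {\neg\nu_2(r,x,y)\mid\neg\nu_1(p,y)}.
\]

The calculus $T_L$ consists of the rules~\eqref{eq:rule}, a \emph{closure
rule} that closes a branch containing an atom and its negation, and the
following equality rules.
\begin{enumerate}[(e1)]
\item From a literal, derive $t\approx t$ for each domain term $t$ occurring
in it, and $E\approx E$ if it has head $E$.
\item Symmetry and transitivity of $\approx$.
\item From an atom $A(\ldots,t,\ldots)$ and $t\approx t'$, derive
$A(\ldots,t',\ldots)$.
\item From $f(\ldots,t,\ldots)\approx f(\ldots,t,\ldots)$ and $t\approx t'$,
derive $f(\ldots,t,\ldots)\approx f(\ldots,t',\ldots)$.
\end{enumerate}
In (e1) subterms count as occurring.\footnote{This is the stated purpose of
these rules in~\cite{ST11}, although the rules displayed there mention only
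the arguments of the literal. There is no difference unless $S$ itself uses
a function symbol with a domain argument. In that case subterms are needed:
otherwise $\forall x\,P(f(g(x)))$ and $\forall x\,\neg P(f(x))$ would never
produce a clash.}

In $T_L$ the expression variables of a theory rule may be instantiated with
any expressions of the right sorts. The \emph{restricted} calculus $\Tr$
adds to each theory rule a premise $p\approx p$ for each of its expression
variables $p$. In either calculus the premises $y_i\approx y_i$ may be
omitted. This only makes more rule instances applicable and does not affect
the proofs below.

A tableau for a non-empty, possibly infinite set of concepts starts from the
literals $\nu_1(C,a)$, for $C$ in the set and one new constant $a$. We
identify a branch with its set of literals. A tableau is \emph{finished} if,
whenever an open branch contains the premises of a rule instance, it
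contains one of the denominators. In particular, no closure rule applies to
such a branch. There are only countably many rule instances, so a finished
tableau can always be obtained in the limit by applying them fairly.

\section{Establishing Soundness and Constructive Completeness}
\label{sec:main}

Soundness has the usual proof.

\begin{theorem}[Soundness]
Let $S$ be normalised. Every tableau of $T_L$ or $\Tr$ for a satisfiable set
of concepts has an open branch.
\end{theorem}

\begin{proof}
Take an $L$-model and let $a$ denote an element at which the concepts hold.
Choose the Skolem functions as in Section~\ref{sec:rules}. The root is then
true, and every rule instance with true premises has a true denominator.
Following true denominators gives a branch of true literals, which cannot
be closed.
\end{proof}

Now fix an open branch $\B$ of a finished $T_L$-tableau. The \emph{terms of
$\B$} are the domain terms occurring in it. By (e1) and (e2), the relation
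$t\approx t'\in\B$ is an equivalence on these terms. We write $\ecl t$ for
the class of $t$. A \emph{$\B$-structure} is a structure whose domain is the
set of these classes and in which each term $t$ of $\B$ denotes $\ecl t$.

The calculus is \emph{constructively complete} if, for every such $\B$, some
$\B$-structure is an $L$-model and satisfies all literals of $\B$. This gives
conditions (m1) and (m2) of~\cite{ST11}. It also implies completeness, since
an open branch then yields a model of the input.

The first lemma concerns only the equality and closure rules.

\begin{lemma}\label{lem:term}
Some $\B$-structure $\Hb$ satisfies $\B$.
\end{lemma}

\begin{proof}
Change arguments to equivalent ones, one at a time. By (e3), whether an atom
$A(\seq t)$ is in $\B$ depends only on the classes $\ecl{\seq t}$. By (e1),
(e2) and (e4), so does whether $f(\seq E,\seq t)$ is a term of $\B$, and so
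does its class. We may therefore define
\[
 \Hb\models A(\ecl{\seq t})\iff A(\seq t)\in\B,
 \qquad
 f^{\Hb}(\seq E,\ecl{\seq t})=\ecl{f(\seq E,\seq t)},
\]
giving $f^{\Hb}$ the value $\ecl a$ where $f(\seq E,\seq t)$ is not a term of
$\B$. Then $\approx$ is the identity and each term of $\B$ denotes its class.
The positive literals of $\B$ are true by definition, and the negative ones
because $\B$ is open.
\end{proof}

The second lemma deals with all the generated rules at once.

\begin{lemma}\label{lem:rules}
Any $\B$-structure that satisfies $\B$ also satisfies $\forall S^b$ and the
components of all literals of $\B$.
\end{lemma}

\begin{proof}
Each of these formulae is an instance of the formula $\theta$ of some
rule~\eqref{eq:rule}, whose premise $\alpha$ is absent or has its
corresponding instance in $\B$. Give $\seq y$ arbitrary values
$\ecl{\seq u}$. The equations $u_i\approx u_i$ are in $\B$, so some
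denominator $X_j(\seq u)$ is contained in $\B$ and is therefore true. Thus
the Skolem form is true, and hence so is the given formula.
\end{proof}

\begin{theorem}[Constructive completeness]\label{thm:main}
If $S$ is well-defined, then $T_L$ is constructively complete.
\end{theorem}

\begin{proof}
Obtain $\I$ from $\Hb$ by redefining each relation
$\nu_n(\sigma(\seq E),\cdot)$ to be $\phi^\sigma(\seq E,\cdot)$, by recursion
on $\prec_0$. Then $\I$ satisfies $\forall S^0$ and the primitive literals of
$\B$.

Obtain $\J$ from $\I$ by giving each atom that occurs in $\B$, negated or
not, the truth value it has in $\Hb$. Then $\J$ is a $\B$-structure
satisfying $\B$, so Lemma~\ref{lem:rules} applies to it. It can differ from
$\I$ only in the relations $\nu_n(E,\cdot)$ with $E$ compound.

Suppose it does, and by (wd2) choose such an $E$ that is $\prec$-minimal.
Then some $\lambda\in\B$ with head $E$ is false in $\I$. The formulae in
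$\Sb{E}\cup\Gamma(\lambda)$ are true in $\J$ by Lemma~\ref{lem:rules}. All
their heads are $\prec E$, so by minimality they are true in $\I$ as well.
Now~\eqref{eq:wd3} gives $\I\models\lambda$, a contradiction.

Hence $\I=\J$. This structure satisfies $\B$, $\forall S^0$ and
$\forall S^b$, and it is an $L$-model by (wd1).
\end{proof}

For a direct specification, such as that of $\SO$, no comparison is needed.
Perform the recursion on $\prec_0$ as above, but let the atoms that occur in
$\B$ keep their values from $\Hb$. The result satisfies $\B$, and so it
satisfies $\forall S^b$ by Lemma~\ref{lem:rules}. At an atom occurring in
$\B$ the definition of the connective holds by the same lemma, because the
component of the literal is $\phi^\sigma$ or $\neg\phi^\sigma$ according to
its sign. At all other atoms the definition holds by construction.

\section{Restricting the Theory Rules by Domain Predication}
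\label{sec:restricted}

Theorem~\ref{thm:main} cannot be extended to $\Tr$ without a further
hypothesis.

\begin{proposition}\label{prop:counter}
There is a consistent, well-defined specification for which $\Tr$ is not
complete.
\end{proposition}

\begin{proof}
Take a nullary connective $\star$ and a unary connective $\neg$ on concepts.
Let $S$ be the direct specification with the definitions
\[
 \forall x\,(\nu_1(\star,x)\equiv\neg Q(x)),\qquad
 \forall x\,(\nu_1(\neg p,x)\equiv\neg\nu_1(p,x))
\]
and the background sentence $\forall x\,(\nu_1(p,x)\vee Q(x))$. The relation
$\prec_0$ is the proper subexpression ordering, so $S$ is well-defined. The
instances of the background sentence for $p$ and $\neg p$ together force $Q$
to hold everywhere. The $L$-models are therefore exactly the structures that
satisfy $\forall S^0$ and $\forall x\,Q(x)$. Such structures exist, and
$\star$ is unsatisfiable.

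Now consider the set
\[
 \{\,\nu_1(\star,a),\ \neg Q(a),\ \star\approx\star,\ a\approx a\,\}.
\]
It contains the root for the input $\{\star\}$, and no closure rule applies
to it. The theory rule applies only with $p=\star$ and $x=a$, and then its
first denominator $\nu_1(\star,a)$ is in the set. The conclusions of all
other applicable rules are also in the set. So every $\Tr$-tableau for
$\{\star\}$ has a branch within this set, and that branch is open.
\end{proof}

The step of the original proof that fails here is the passage from
\cite[Lemma~5.3]{ST11}, which gives the background theory for expressions
on the branch, to all of $\forall S^b$. Expressions off the branch can also
constrain the model, as $\neg\star$ does in the example.

This is the only obstacle. Let $\B$ be an open branch of a finished
$\Tr$-tableau. An instance $\xi(E_1,\ldots,E_m)$ of a sentence
$\xi(p_1,\ldots,p_m)\in S^b$ is \emph{skipped} if $E_i\approx E_i\notin\B$
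for some $i$. The proof of Lemma~\ref{lem:term} is unchanged for $\B$. So is
the proof of Lemma~\ref{lem:rules}, provided the skipped instances are
excluded from its conclusion.

\begin{theorem}\label{thm:restricted}
Let $S$ be well-defined and let $\B$ be an open branch of a finished
$\Tr$-tableau. A $\B$-structure $\I$ is an $L$-model satisfying $\B$ if and
only if it satisfies $\forall S^0$, the primitive literals of $\B$, and the
skipped instances of $S^b$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. For sufficiency, follow the proof of
Theorem~\ref{thm:main} from its second paragraph, using the given $\I$. That
proof twice transfers members of $\forall S^b$ from $\J$ to $\I$: once for
$\Sb{E}$, and once at the end. The instances that are not skipped are
transferred as before, and the skipped ones hold in $\I$ by hypothesis.
\end{proof}

In particular, let $\I(\B)$ be the structure defined in the first paragraph
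of the proof of Theorem~\ref{thm:main}. Then $\Tr$ is constructively
complete whenever each $\I(\B)$ satisfies the skipped instances. To check
this, note that by (e1) an atomic expression $e$ with $e\approx e\notin\B$ is
the head of no literal of $\B$. Its relation $\nu_n(e,\cdot)$ in $\I(\B)$ is
therefore empty. We give three applications, which include both case studies
of~\cite{ST11}.

\emph{Frame conditions.} If $S^b$ contains no expression variables, then
nothing is skipped. This covers first-order conditions on fixed
accessibility relations or on role constants.

\emph{The description logic $\SO$.} Roles are atomic, so a skipped instance
of transitivity concerns an empty relation and is true.

\emph{Intuitionistic logic.} The specification of $\IPC$ is direct. It
defines $\bot$, $\wedge$ and $\vee$ pointwise, and implication by
\[
 \forall x\,\bigl(\nu_1(p\to q,x)\equiv
 \forall y\,(R(x,y)\wedge\nu_1(p,y)\to\nu_1(q,y))\bigr).
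\]
The background theory says that $R$ is a partial order and that truth is
persistent, that is,
$\forall x\forall y\,(\nu_1(p,x)\wedge R(x,y)\to\nu_1(p,y))$. The order
axioms, and the persistence instances for atomic expressions that are not
skipped, hold in $\Hb$ by Lemma~\ref{lem:rules}. They have no compound
heads, so they hold in $\I(\B)$. The remaining atomic expressions are empty
and hence persistent. Persistence is trivial for $\bot$, is preserved by
$\wedge$ and $\vee$, and holds for every implication because $R$ is
transitive. So all instances hold in $\I(\B)$.

In all three cases $\Tr$ is constructively complete.

\section{Discussion and Conclusions}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} keeps three tasks apart. Equality is
handled in Lemma~\ref{lem:term}. The generated rules are handled in
Lemma~\ref{lem:rules}, which uses no ordering and no induction hypothesis.
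Well-definedness is used only in the proof of the theorem itself, where each
of (wd0)--(wd3) is applied once and no rule or Skolem form appears. The
relativised lemma on the background theory and the induction through the
rules in~\cite{ST11} are both replaced by the equation $\I=\J$.

We have not revisited the results of~\cite{ST11} on refinement and
termination. Termination relies on a subexpression property, which $T_L$
loses when its theory rules introduce arbitrary expressions. The restricted
calculus is therefore the relevant one for decision procedures.
Proposition~\ref{prop:counter} shows that well-definedness alone does not
make it complete, and Theorem~\ref{thm:restricted} identifies what else has
to be checked. It would be useful to have a general syntactic condition on
background theories that makes this check automatic.

\end{document}
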